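# Sound Velocity and Structure of Hard-Sphere Bose Gases at All Densities in Three and Two Dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

The exact ground state of hard-sphere bosons is analyzed in three and two dimensions, at any density below close packing. The static structure factor is proved to satisfy $S(k)\ge |k|/\sqrt{k^2+v^2}$ for every wave vector, uniformly in the volume. Here $v^2=C\mu(1+\mu a^2)$, where $\mu$ is a bound on the chemical potential, $a$ is the sphere diameter and $C$ depends only on the dimension $d$. The energy density is shown to have a locally Lipschitz derivative, so the sound velocity is finite throughout this range. It follows that there are excitations with energy at most linear in $|k|$ at small $k$, and that number fluctuations in a ball grow at least as $R^{d-1}\ln R$. Under the usual screening sum rule, the radial distribution function cannot approach unity faster than $r^{-4}$ in 3D or $r^{-3}$ in 2D. The proofs are variational and use no low-density expansion.

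## 1. INTRODUCTION

A gas of bosonic hard spheres of diameter $a$ and density $\rho$ is characterized by the gas parameter $x=\rho a^d$. Its energy is well understood as $x\to0$. In units of $\hbar^2/2ma^2$, the energy per particle in three dimensions is

$$
E(x)=4\pi x\Big[1+\frac{128}{15}\sqrt{\frac{x}{\pi}}+o(\sqrt x)\Big].\tag{1}
$$

The lower bound is due to Fournais and Solovej [1], and the upper bound for hard spheres to Basti, Brooks, Cenatiempo, Olgiati and Schlein [2]. In two dimensions $E(x)\sim4\pi x/|\ln x|$ [3], and the next order is also known [4]. A recent preprint proves condensation in 3D at small fixed $x$ [5].

Beyond the dilute limit, the available information is mostly numerical. Mazzanti, Polls and Fabrocini [6] optimized a Jastrow wave function in the hypernetted chain (HNC) approximation up to $x=0.1$. In units $\hbar^2/2m=1$, used from now on, their structure factor is

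$$
S(k)=\frac{|k|}{\sqrt{k^2+2V_{ph}(k)}},\tag{2}
$$

with $V_{ph}$ the particle–hole interaction. A finite $V_{ph}(0)$ gives Feynman's linear law [7] and the Reatto–Chester tail [8], $1-g(r)\propto r^{-d-1}$, with an amplitude fixed by the sound velocity. These are properties of the approximation, and they do not by themselves constrain the true ground state.

For smooth potentials, a linear lower bound on the exact $S(k)$ follows from the third frequency moment of the density response [9,10]. That moment contains second derivatives of the potential, so the argument is not available for a hard core. On the thermodynamic side, continuity of the pressure of quantum hard-core systems was proved in Ref. [11] for Boltzmann statistics and for bosons at low density.

In this work two inequalities are proved for the exact ground state, for $d=2,3$ and every density below the close-packing density $\rho_c$:

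$$
\rho\,e''(\rho)\le C\mu(1+\mu a^2),\qquad
S(k)\ge\frac{|k|}{\sqrt{k^2+C\mu(1+\mu a^2)}}.\tag{3}
$$

Here $e$ is the energy per unit volume. In the first inequality $\mu=e'(\rho)$, and in the second $\mu$ is the finite-volume chemical potential specified in Eq. (5). No assumption is made about condensation, or about whether the system is fluid or solid. To my knowledge, neither bound was known for hard spheres over this range.

The trial states are obtained by displacing the particles along a plane wave while nearly touching spheres move together. This is a form of backflow [12]. Rigid displacement of bond clusters was used by Richthammer for classical planar systems [13]. The main new ingredient is an estimate showing that, in the quantum ground state, such clusters are small at every density. It uses weighted energy inequalities of the Hoffmann-Ostenhof and Agmon type [14,15].

## 2. VARIATIONAL FORMALISM

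The particles move on a torus $\Lambda$ of side $L\ge8a$, and $s_{ij}=|r_i-r_j|-a$ is the gap between two of them. Configurations $X=(r_1,\dots,r_N)$ with all gaps positive form the open set $\Omega_N$. Wave functions belong to $H_0^1(\Omega_N)$ and are extended by zero. Constants $C$ depend only on $d$ and may change from line to line.

The energy bound will require an auxiliary field

$$
W(r)=\varepsilon_1\sin(k\cdot r)+\varepsilon_2\cos(k\cdot r),\qquad 0\ne k\in(2\pi/L)\mathbb Z^d .
$$

The physical system has $\varepsilon=0$. For a set $I$ of labels put $T_I(\Phi)=\sum_{i\in I}\int|\nabla_i\Phi|^2$, and write $T$ when $I$ contains all labels. Let $E_N$ be the minimum of $T(\Phi)+\int\sum_iW(r_i)|\Phi|^2$ over normalized $\Phi$, with $E_0=0$. Bose symmetry does not change this minimum, because the root mean square of the permuted copies of $\Phi$ has no larger energy. Unsymmetrized trial functions are therefore allowed.

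Let $\Psi$ be any normalized Bose ground state. It may be taken real, since $|\Psi|$ is also a ground state. Write $\langle A\rangle=\int A\Psi^2$. On each connected component of $\Omega_N$, $\Psi$ is either zero or a multiple of the unique positive lowest eigenfunction of that component. Translations preserve the components, so for $\varepsilon=0$ all ground states are translation invariant.

The excess energy

$$
Q(\Phi)=T(\Phi)+\int\Big(\sum_iW(r_i)-E_N\Big)|\Phi|^2
$$

is nonnegative. For real Lipschitz $F$, the eigenvalue equation gives

$$
Q(F\Psi)=\langle|\nabla F|^2\rangle .\tag{4}
$$

The only input about the state is a number $\mu>0$, with $\mu\ge|\varepsilon|$, such that

$$
E_N-E_{N-n}\le n(\mu-|\varepsilon|),\qquad n=1,\dots,N.\tag{5}
$$

For fixed positions of the particles in $I$, the others have energy at least $E_{N-|I|}$. Hence $Q(\Phi)\ge T_I(\Phi)-|I|\mu\|\Phi\|^2$, and by (4)

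$$
T_I(F\Psi)\le|I|\,\mu\,\langle F^2\rangle+\langle|\nabla F|^2\rangle .\tag{6}
$$

In particular $T(\Psi)\le N\mu$.

### The chemical potential

**Lemma 1.** *Let $\varepsilon=0$ and $\rho=N/L^d$. Condition (5) holds in each of the following cases.*

*(a) $N$ minimizes $E_N-\mu N$.*

*(b) $\rho\le\bar\rho<\rho_c$ and $L\ge L_0$, for suitable finite $\mu$ and $L_0$ depending only on $\bar\rho$, $a$ and $d$.*

*(c) $x\le0.1$, with $\mu=C\rho a$ in 3D and $\mu=C\rho/|\ln x|$ in 2D.*

*Proof.* Case (a) is immediate. In the other cases it suffices to bound $E_{n+1}-E_n$ for $n<N$. Let $\Psi$ be an $n$-particle ground state.

(b) Set $a=1$ and fix $\rho_1\in(\bar\rho,\rho_c)$. For $R$ large, an open cube of side $R-4$ contains $\lfloor\rho_1R^d\rfloor+1$ points at mutual distances greater than 1. Any number of spheres up to this one can then be confined to that cube with energy at most some $B<\infty$.

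For $L>R$, choose Lipschitz functions with $\chi_{\rm in}^2+\chi_{\rm out}^2=1$ and gradients bounded by $C$. Take $\chi_{\rm in}=1$ on the concentric cube of side $R-2$, and $\chi_{\rm in}=0$ outside the concentric cube of side $R$. Put

$$
\Psi_I=\Psi\prod_{i\in I}\chi_{\rm in}(r_i)\prod_{i\notin I}\chi_{\rm out}(r_i).
$$

Translation invariance and (4) give

$$
\sum_I\|\Psi_I\|^2=1,\qquad \sum_I|I|\,\|\Psi_I\|^2\le\bar\rho R^d,\qquad \sum_IQ(\Psi_I)\le C\bar\rho R^d .
$$

The sets with $|I|\le\rho_1R^d$ thus carry weight at least $1-\bar\rho/\rho_1$. Since $Q\ge0$, one of them has $\Psi_I\ne0$ and $Q(\Psi_I)\le B'\|\Psi_I\|^2$, where $B'=C\bar\rho R^d/(1-\bar\rho/\rho_1)$.

Discarding the particles in $I$ shows that $n-|I|$ spheres can be kept outside the cube of side $R-2$ with energy at most $E_n+B'$. Placing $|I|+1$ spheres in the cube of side $R-4$ then gives $E_{n+1}\le E_n+B'+B$.

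(c) Define $b$ by $\rho|B_b|=1/2$, where $B_b$ is the ball of radius $b$. Then $1.06a\le b<L/2$. Let $f$ vanish for $r\le a$, equal 1 for $r\ge b$, and be harmonic in between. Following Dyson's nearest-neighbour construction [16], multiply $\Psi$ by $\min_{i\le n}f(|r_{n+1}-r_i|)$.

This function has squared norm at least $L^d-n|B_b|\ge L^d/2$. By (4), the excess over $E_n$ in the numerator of its energy is at most $2n\int|\nabla f|^2$. Therefore $E_{n+1}-E_n\le4\rho\int|\nabla f|^2$. The right side equals $16\pi\rho a/(1-a/b)$ in 3D and $8\pi\rho/\ln(b/a)$ in 2D, which gives (c). ∎

### Clusters of nearly touching spheres

Given $\eta>0$, join $i$ and $j$ when $s_{ij}<\eta$, and call the connected components *clusters*. Let $m_i(X)$ be the size of the cluster containing $i$.

**Lemma 2.** *There is $\lambda=\lambda(d)\in(0,1)$ with the following property. Assume (5), let $0<\ell\le\min(a,\mu^{-1/2})$, and set $\eta=\lambda\ell$. Then for every $p\ge0$*

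$$
\sum_i\int_{m_i\ge2}m_i^{\,p}\big(\ell^{-2}\Psi^2+|\nabla_i\Psi|^2\big)\le C_p\,N\mu,\tag{7}
$$

*where $C_p$ depends only on $p$ and $d$.*

*Proof.* All constants are independent of $\lambda$ until it is fixed below. Consider a path $\gamma=(i_0,\dots,i_n)$ of distinct labels, $n\ge1$, with consecutive gaps $s_1,\dots,s_n$.

The first step bounds the weight of a single path. Define $h(s)=\ln[\ell/\max(s,\eta)]$ for $s\le\ell$, and $h(s)=0$ otherwise. For a small $\alpha>0$ put

$$
F=\exp\sum_{\nu=1}^n\Big[\alpha h(s_\nu)-\frac{s_\nu}{\ell}\Big],\qquad
Z=\langle F^2\rangle,\qquad
D=\sum_{\nu=1}^n\big\langle F^2s_\nu^{-2}\,\mathbf 1_{s_\nu<\ell}\big\rangle .
$$

Hardy's inequality states that $\int_0^\ell u^2/s^2\le4\int_0^\ell u'^2$ when $u(0)=0$. Apply it to particle $i_\nu$ along rays from particle $i_{\nu-1}$. The radial Jacobian varies by at most a factor $2^{d-1}$, so

$$
2^{-d-1}D\le T_\gamma(F\Psi).
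$$

Each particle belongs to at most two edges of the path, so $\langle|\nabla F|^2\rangle\le8\alpha^2D+8nZ/\ell^2$. Together with (6), this gives

$$
T_\gamma(F\Psi)\le8\alpha^2D+10\,nZ/\ell^2 .
$$

Choose $8\alpha^2=2^{-d-2}$. The last two inequalities then yield

$$
D+T_\gamma(F\Psi)\le CnZ/\ell^2.\tag{8}
$$

Let $Z_\gamma^0=\langle\prod_\nu e^{-2s_\nu/\ell}\rangle$. Since $h(s)\le(\ell/s)^2\mathbf 1_{s<\ell}$ for $s>0$, Jensen's inequality for the probability density $F^2\Psi^2/Z$ gives

$$
Z_\gamma^0/Z\ge\exp(-2\alpha\ell^2D/Z)\ge e^{-Cn}.\tag{9}
$$

On the set $A_\gamma$ where all $s_\nu<\eta$, one has $F\ge(\lambda^{-\alpha}/e)^n$ and $|\nabla_iF|\le2F/\ell$. Writing $F\nabla_{i_0}\Psi=\nabla_{i_0}(F\Psi)-\Psi\nabla_{i_0}F$ and using (8) and (9),

$$
\int_{A_\gamma}\big(\ell^{-2}\Psi^2+|\nabla_{i_0}\Psi|^2\big)\le(C\lambda^{2\alpha})^n\,\ell^{-2}Z_\gamma^0.\tag{10}
$$

The second step sums over paths. Because $\ell\le a$, the hard core implies $\sum_{j\ne i}e^{-s_{ij}/\ell}\le C$ everywhere in $\Omega_N$. Also, if $u(0)=0$,

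$$
u(s)^2\le s\,e^{s/\ell}\int_0^se^{-t/\ell}u'(t)^2\,dt .
$$

Multiply this by $e^{-2s/\ell}(a+s)^{d-1}$ and integrate along rays in the fundamental cube centred at $r_j$. Since $\int_0^\infty se^{-s/\ell}(1+s/a)^{d-1}ds\le C\ell^2$, the result is

$$
\langle e^{-2s_{ij}/\ell}\rangle\le C\ell^2\int e^{-s_{ij}/\ell}|\nabla_i\Psi|^2 .
$$

Use this bound for the first edge of the path, and the pointwise bound for all later edges. Summing over paths with $n$ edges gives

$$
\sum_\gamma Z^0_\gamma\le C^n\ell^2T(\Psi)\le C^n\ell^2N\mu .
$$

Now fix $\lambda$ so small that the sum of (10) over these paths is at most $2^{-n}N\mu$.

Finally, suppose that the largest graph distance from $i$ within its cluster is $n\ge1$. Then $X\in A_\gamma$ for some path of $n$ edges starting at $i$. The cluster lies within distance $2an$ of $r_i$, so $m_i\le(4n+1)^d$. The left side of (7) is therefore at most $N\mu\sum_n(4n+1)^{dp}2^{-n}$. ∎

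### Deformed states

For $\theta\in\{0,\pi/2\}$ define $f_\theta=\sum_i\sin(k\cdot r_i+\theta)$. Given a smooth vector field $V$ on $\Lambda^N$ and small $t$, define $\Psi_t$ by

$$
\Psi_t\big(X+tV(X)\big)=J_t(X)^{-1/2}\,\Psi(X),\qquad J_t=\det(1+t\,DV).\tag{11}
$$

This transformation preserves the norm.

**Lemma 3.** *Assume (5), and put $\beta=\mu/[2(\mu+k^2)]$. There are smooth fields $V^\theta$ whose deformed states $\Psi_t^\theta$ belong to $H_0^1(\Omega_N)$ for small $t$, and which satisfy*

$$
\sum_\theta|V^\theta|^2\le N,\qquad
\sum_\theta\langle V^\theta\cdot\nabla f_\theta\rangle\ge(1-\beta)|k|N,\tag{12}
$$

$$
Q(\Psi_t^\theta)=K_\theta t^2+O(t^3),\qquad
\sum_\theta K_\theta\le\tfrac14Nk^2(k^2+w^2),\tag{13}
$$

*where $w^2=C\mu(1+\mu a^2)$. The remainder $O(t^3)$ need not be uniform in $N$, $L$ or $k$.*

*Proof.* Set $\ell^{-2}=\Gamma(\mu+a^{-2}+k^2)$, with $\Gamma\ge1$ fixed below, and take $\eta=\lambda\ell$. Choose a smooth $\chi$ with values in $[0,1]$, equal to 1 on $(-\infty,1/4]$ and to 0 on $[1/2,\infty)$.

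*Construction.* Form a random graph by opening each edge $ij$ independently with probability $p_{ij}=\chi(s_{ij}/\eta)$. Consider the orthogonal projection in $\mathbb R^N$ that averages a vector over each connected component of this graph, and let $M(X)$ be its expectation. Define

$$
V_i^\theta=\hat k\,(Mu^\theta)_i,\qquad u_j^\theta=\cos(k\cdot r_j+\theta),\qquad \hat k=k/|k| .
$$

The matrix $M$ is polynomial in the $p_{ij}$, hence smooth in $X$. It is stochastic and is a contraction on $\mathbb R^N$. This gives $|V_i^\theta|\le1$ and the first inequality in (12).

If $s_{ij}\le\eta/4$, the edge $ij$ is always open and $V_i^\theta=V_j^\theta$. Pairs with larger gaps cannot reach contact when $|t|<\eta/8$. Thus, for small $t$, the map $X\mapsto X+tV^\theta$ is a diffeomorphism of $\Lambda^N$ that preserves $\Omega_N$, and $\Psi_t^\theta\in H^1_0(\Omega_N)$.

Next, $V^\theta\cdot\nabla f_\theta=|k|\,u^\theta\cdot Mu^\theta$, and $(Mu^\theta)_i=u_i^\theta$ when $m_i=1$. Hence

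$$
\sum_\theta u^\theta\cdot Mu^\theta\ge N-4\,\#\{i:m_i\ge2\}.
$$

By (7), the mean of the last term is at most $4C_0\ell^2N\mu$. The choice $\Gamma=\max(1,8C_0)$ proves the second inequality in (12).

*Derivatives.* Fix $X\in\Omega_N$ and its partition into clusters. Near $X$, the matrix $M$ is block diagonal for this partition, and each block depends only on the positions in that cluster. Consider a cluster of size $m\ge2$, and put $\kappa=\min(|k|a,1)$. For $i$ in this cluster,

$$
(Mu)_i=u_i+\sum_jM_{ij}(u_j-u_i),\qquad |u_j-u_i|\le2\kappa m .
$$

The derivatives of $u_j$ of order $q=1,2$ are bounded by $|k|^q\le\kappa\ell^{-q}$. Each $M_{ij}$ is affine in every edge probability and takes values in $[0,1]$. Its first and second derivatives with respect to these probabilities are therefore bounded by 2. The probabilities have spatial derivatives of order $q$ bounded by $C\ell^{-q}$, and the cluster has at most $m^2$ edges. On this block, therefore,

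$$
|DV|\le Cm^C\kappa/\ell,\qquad |D^2V|\le Cm^C\kappa/\ell^2.\tag{14}
$$

*Energy.* Put $G=DV$, $\tau=\operatorname{tr}G$ and $\sigma=\operatorname{tr}G^2$, so that $\ln J_t=t\tau-t^2\sigma/2+O(t^3)$. A change of variables gives

$$
T(\Psi_t)=\int\Big|(1+tG^{\mathsf T})^{-1}\big(\nabla\Psi-\tfrac12\Psi\nabla\ln J_t\big)\Big|^2 .
$$

This is a smooth function of $t$. Its $t^2$ coefficient is the integral of

$$
|G^{\mathsf T}\nabla\Psi|^2+2\nabla\Psi\cdot G^2\nabla\Psi+\Psi\nabla\Psi\cdot\big[(G+G^{\mathsf T})\nabla\tau+\tfrac12\nabla\sigma\big]+\tfrac14\Psi^2|\nabla\tau|^2.\tag{15}
$$

By the block structure, (15) is pointwise a sum over clusters. An isolated particle, with $\varphi=k\cdot r_i+\theta$, contributes

$$
3k^2\sin^2\!\varphi\,(\hat k\cdot\nabla_i\Psi)^2+3|k|^3\sin\varphi\cos\varphi\;\Psi\,\hat k\cdot\nabla_i\Psi+\tfrac14k^4\cos^2\!\varphi\;\Psi^2 .
$$

The middle term cancels in the sum over $\theta$. After integration, isolated particles thus contribute at most $3k^2N\mu+Nk^4/4$.

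By (14), a cluster $\mathcal C$ of size $m\ge2$ contributes at most

$$
Cm^C\kappa^2\ell^{-2}\sum_{i\in\mathcal C}\big(\ell^{-2}\Psi^2+|\nabla_i\Psi|^2\big).
$$

Lemma 2 bounds the integrated sum over these clusters by $C\kappa^2\ell^{-2}N\mu$. Moreover $\kappa^2\ell^{-2}\le\Gamma k^2(2+\mu a^2)$.

The field energy of $\Psi_t$ is $\langle\sum_iW(r_i+tV_i)\rangle$. Its $t^2$ coefficient is at most $|\varepsilon|k^2N/2\le\mu k^2N/2$. Finally, $Q(\Psi_t)$ has no linear term, because it is nonnegative and vanishes at $t=0$. Adding these estimates proves (13). ∎

## 3. RESULTS

### Energy

The following facts about the thermodynamic limit are standard [17]. The energy density $e(\rho)$ exists and is finite and convex on $[0,\rho_c)$. For tori and for Dirichlet cubes, $L^{-d}\min_N(E_N-\mu N)$ converges, locally uniformly in $\mu$, to $-P(\mu)$, where $P(\mu)=\sup_\rho[\mu\rho-e(\rho)]$. The dilute asymptotics quoted in Section 1 give $0<e(\rho)=o(\rho)$ as $\rho\downarrow0$. Hence the right derivative $P'_+(\mu)$ is positive for $\mu>0$.

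**Theorem 1.** *For $d=2,3$, the function $e$ is continuously differentiable on $(0,\rho_c)$, and $\mu=e'(\rho)$ is locally Lipschitz there. Almost everywhere,*

$$
0\le\rho\,e''(\rho)\le C\mu(1+\mu a^2).\tag{16}
$$

In particular the hard-sphere gas has no incompressible phase below close packing. The thermodynamic sound velocity, given by $c^2=2\rho e''$, is bounded on compact subintervals of $(0,\rho_c)$.

*Proof.* Fix $\mu>0$ and $0<\delta<\mu/4$. Take $k$ along an axis with $|k|=2\pi/L$, and define

$$
\mathcal G(\mu,\varepsilon)=\min_N\,[E_N(\varepsilon)-\mu N].
$$

Let $N$ be a minimizer for some $|\varepsilon|\le\delta$. Since $|W|\le\delta$,

$$
\mathcal G(\mu-2\delta,0)\le\mathcal G(\mu-3\delta,\varepsilon)\le\mathcal G(\mu,\varepsilon)+3\delta N\le\mathcal G(\mu-\delta,0)+3\delta N .
$$

Thus $N\ge N_*$, where $N_*$ does not depend on $\varepsilon$ and

$$
\lim_{L\to\infty}\frac{N_*}{L^d}=\frac{P(\mu-\delta)-P(\mu-2\delta)}{3\delta}\ge\tfrac13P'_+(\mu-2\delta)>0.\tag{17}
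$$

Minimality of $N$ gives (5) with $2\mu$ in place of $\mu$. Lemma 3 therefore applies, with $w^2=C\mu(1+\mu a^2)$ after enlarging $C$.

Let $n_0$ and $n_{\pi/2}$ be the coordinate vectors of the $\varepsilon$ plane. Replacing $\varepsilon$ by $\varepsilon+yn_\theta$ adds $yf_\theta$ to the Hamiltonian. Use $\Psi_t^\theta$ as a trial state, with $t=-\zeta y$ and $\zeta^{-1}=|k|(k^2+w^2)$. This gives

$$
\mathcal G(\mu,\varepsilon+yn_\theta)\le\mathcal G(\mu,\varepsilon)+y\langle f_\theta\rangle+y^2\big[\zeta^2K_\theta-\zeta\langle V^\theta\cdot\nabla f_\theta\rangle\big]+O(y^3).
$$

Sum over $\theta$ and over both signs of $y$. By (12), (13) and $\beta\le1/2$,

$$
\sum_{\theta,\pm}\big[\mathcal G(\mu,\varepsilon\pm yn_\theta)-\mathcal G(\mu,\varepsilon)\big]\le-\frac{N_*y^2}{2(k^2+w^2)}+O(y^3).
$$

The same sum for the function $|\varepsilon|^2$ equals $4y^2$. So, for $b<N_*/[8(k^2+w^2)]$, the continuous function $\mathcal G+b|\varepsilon|^2$ has no local minimum inside the disk $|\varepsilon|<\delta$. Its minimum over the closed disk lies on the boundary, and therefore

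$$
\min_{|\varepsilon|=\delta}\mathcal G(\mu,\varepsilon)\le\mathcal G(\mu,0)-\frac{N_*\delta^2}{8(k^2+w^2)}.\tag{18}
$$

A lower bound on the left side follows by localization. Divide $\Lambda$ into equal cubes of side between $R$ and $2R$. Choose functions $\chi_j$ supported in these cubes enlarged by $\sqrt{aR}$, with $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le C/(aR)$. Localizing every particle costs at most $CN/(aR)$, and $N\le CL^d/a^d$.

Drop the hard-core constraints between particles assigned to different cubes. What remains is a sum of Dirichlet problems, in each of which $W$ is constant up to $O(\delta R/L)$. Letting first $L\to\infty$ and then $R\to\infty$ gives

$$
\liminf_{L\to\infty}L^{-d}\min_{|\varepsilon|=\delta}\mathcal G(\mu,\varepsilon)\ge-\frac1{2\pi}\int_0^{2\pi}P(\mu+\delta\cos\varphi)\,d\varphi .
$$

Combining this with (17) and (18),

$$
\frac1{2\pi}\int_0^{2\pi}P(\mu+\delta\cos\varphi)\,d\varphi-P(\mu)\ge\frac{\delta^2P'_+(\mu-2\delta)}{24\,w(\mu)^2}.
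$$

Divide by $\delta^2$, integrate against a nonnegative test function of $\mu$, and let $\delta\to0$. The left side tends to $P''/4$, so

$$
P''\ge\frac{P'}{6w^2}\qquad\text{as distributions on }(0,\infty).\tag{19}
$$

Thus $P$ is strictly convex there. Every supporting slope $\mu$ of $e$ at $\rho\in(0,\rho_c)$ is positive and satisfies $\rho\in\partial P(\mu)$. Strict convexity makes this slope unique, so $e$ is continuously differentiable. If $\rho_1<\rho_2$ have slopes $\mu_1<\mu_2$, then (19) gives

$$
\rho_2-\rho_1\ge P'_-(\mu_2)-P'_+(\mu_1)\ge\frac{\rho_1(\mu_2-\mu_1)}{6\,w(\mu_2)^2}.
$$

This proves the Lipschitz property and (16). ∎

### Static structure factor

From here on $\varepsilon=0$. Let $\rho_k=\sum_je^{ik\cdot r_j}$ and $S(k)=\langle|\rho_k|^2\rangle/N$.

**Theorem 2.** *Let $d=2,3$, let $\Psi$ be any ground state, and let $\mu$ satisfy (5). For every nonzero $k\in(2\pi/L)\mathbb Z^d$,*

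$$
S(k)\ge\frac{|k|}{\sqrt{k^2+v^2}},\qquad v^2=C\mu(1+\mu a^2).\tag{20}
$$

*The lowest Bose eigenvalue $E_N(k)$ with total momentum $k$ satisfies*

$$
0<E_N(k)-E_N\le|k|\sqrt{k^2+v^2}.\tag{21}
$$

*For every $\bar\rho<\rho_c$, a single finite $v$ serves for all sufficiently large $L$ and all $N\le\bar\rho L^d$. For $x\le0.1$ one can take $v^2=C\rho a$ in 3D and $v^2=C\rho/|\ln x|$ in 2D.*

*Proof.* Define

$$
\xi_\theta=V^\theta\cdot\nabla\Psi+\tfrac12(\operatorname{div}V^\theta)\Psi .
$$

By (11), $(\Psi-\Psi_t^\theta)/t\to\xi_\theta$ in $L^2$. Since $\Psi$ lies in the kernel of $Q$, the excess energy of this difference quotient is $Q(\Psi_t^\theta)/t^2$, which tends to $K_\theta$. Weak lower semicontinuity gives $\xi_\theta\in H_0^1(\Omega_N)$ and $Q(\xi_\theta)\le K_\theta$.

For real Lipschitz $F$, integration by parts on $\Lambda^N$ yields

$$
\int F\Psi\,\xi_\theta=-\tfrac12\langle V^\theta\cdot\nabla F\rangle.\tag{22}
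$$

By (4) and the Cauchy–Schwarz inequality, every $\Phi=F\Psi$ satisfies

$$
\Big|\int\Phi\,\xi_\theta\Big|\le\tfrac12\langle|V^\theta|^2\rangle^{1/2}\,Q(\Phi)^{1/2}.
$$

Let $\Omega'$ be the union of the components of $\Omega_N$ on which $\Psi\ne0$. Every real function in $C_c^\infty(\Omega')$ has the form $F\Psi$, and $\xi_\theta\in H_0^1(\Omega')$. By density, the last inequality holds for $\Phi=\xi_\theta$. Summing over $\theta$ and using (12) and (13),

$$
\sum_\theta\|\xi_\theta\|^2\le\tfrac14N|k|\sqrt{k^2+w^2}.\tag{23}
$$

Now take $F=f_\theta$ in (22), and note that $\sum_\theta\langle f_\theta^2\rangle=NS(k)$. Equations (12) and (23) give

$$
\tfrac14(1-\beta)^2k^2N^2\le NS(k)\sum_\theta\|\xi_\theta\|^2\le\tfrac14N^2S(k)\,|k|\sqrt{k^2+w^2}.
$$

Here $(1-\beta)^{-1}=1+z$, with $z=\mu/(2k^2+\mu)\le1$. Hence

$$
(1-\beta)^{-4}(k^2+w^2)\le(1+15z)(k^2+w^2)\le k^2+8\mu+16w^2,
$$

which proves (20).

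The Bose state $\rho_k\Psi$ has momentum $k$ and squared norm $NS(k)$. By (4), its excess energy is $Nk^2$. This gives Feynman's bound $E_N(k)-E_N\le k^2/S(k)$, and so the upper bound in (21). The lower bound holds because all ground states have zero momentum. The remaining assertions follow from Lemma 1. ∎

If Eq. (2) is used to define $V_{ph}$ from the exact $S(k)$, then (20) says that $V_{ph}(k)\le v^2/2$ at every wave vector. Bogoliubov theory predicts equality in (20) with $v^2=16\pi\rho a$ in 3D and $v^2=16\pi\rho/|\ln x|$ in 2D. In the range $x\le0.1$ studied in Ref. [6], the theorem therefore has the predicted dependence on both $k$ and the density, up to the constant in $v^2$.

### Radial distribution function

Consider ground states with $L\to\infty$ and $N/L^d\to\rho\in(0,\rho_c)$. The hard core bounds the number of particles in any bounded region. Along a subsequence, the particle positions therefore converge, with all local moments, to a stationary point process of density $\rho$. Let $g$ be its pair distribution function, which need not be isotropic. Let $\mathcal N_R$ be the number of particles in a ball $B_R$, and let $v$ be the volume-independent constant of Theorem 2.

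**Corollary.** *Every such limit satisfies*

$$
\liminf_{R\to\infty}\frac{\operatorname{Var}\mathcal N_R}{|\partial B_R|\ln(R/a)}\ge\frac{\rho}{\pi v}.\tag{24}
$$

*If, in addition, $g-1$ is integrable and obeys the screening sum rule $\rho\int(g-1)=-1$, then*

$$
\operatorname*{ess\,lim\,sup}_{|r|\to\infty}\;|r|^{d+1}\,[1-g(r)]\ge\frac1{c_d\,\rho v},\qquad c_3=\pi^2,\quad c_2=2\pi.\tag{25}
$$

*Proof.* For a real, continuous, compactly supported $\phi$ and large $L$, the variance of $\sum_i\phi(r_i)$ is $NL^{-2d}\sum_{k\ne0}|\hat\phi(k)|^2S(k)$. By (20) and Fatou's lemma, the limit process satisfies

$$
\operatorname{Var}\sum_i\phi(r_i)\ge\rho\int\frac{dk}{(2\pi)^d}\,|\hat\phi(k)|^2\frac{|k|}{\sqrt{k^2+v^2}}.\tag{26}
$$

By approximation this also holds for the indicator of $B_R$. The right side is then

$$
\rho R\,|\partial B_R|\int_0^\infty \frac{J_{d/2}(kR)^2}{\sqrt{k^2+v^2}}\,dk .
$$

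The large-argument form of the Bessel function shows that the integral is asymptotic to $\ln(R/a)/(\pi vR)$. This proves (24).

If $g-1$ is integrable, the structure factor $S=1+\rho\,\widehat{(g-1)}$ is continuous. Concentrating $\hat\phi$ near $\pm k$ in (26) shows that it obeys (20) pointwise. The sum rule gives

$$
S(k)=\rho\int[1-g(r)]\,(1-\cos k\cdot r)\,dr .
$$

Suppose that $1-g(r)\le A|r|^{-d-1}$ outside some ball, with $A>0$. Then $S(k)\le\rho Ac_d|k|+O(k^2)$, where $c_d=\int(1-\cos y_1)|y|^{-d-1}dy$ has the values stated. Comparison with (20) as $k\to0$ forces $A\ge1/(c_d\rho v)$. ∎

The right side of (25) is the Reatto–Chester amplitude with the sound velocity replaced by the bound $v$. Thus, under the screening sum rule, the exact $g(r)$ cannot approach unity faster than the $r^{-4}$ and $r^{-3}$ laws of the HNC solution, at any density below close packing.

The estimates are one-sided. An upper bound $S(k)\le\mathrm{const}\,|k|$ is not proved, and the screening sum rule is a hypothesis of (25), though of none of the other results. The constants have not been optimized, and the factor $1+\mu a^2$ is not expected to be sharp near close packing.
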